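# The complete Hilton–Milner theorem and a sharp diversity theorem for $t$-intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Complete Intersection Theorem of Ahlswede and Khachatrian says that the maximum size of a $t$-intersecting family of $k$-subsets of $[n]$ is attained by a Frankl family. For all $n$, $k$ and $t$, we determine the maximum size of a $t$-intersecting family that is contained in no Frankl family. We also extend the degree and diversity theorems of Frankl and of Kupavskii and Zakharov to every $t$. The bounds are sharp and hold in the entire range $n\ge (t+1)(k-t+1)$ in which stars are extremal.

## 1. Introduction

A family $\mathcal F\subset\binom{[n]}k$ is *$t$-intersecting* if any two of its members share at least $t$ elements. Throughout,
$$\kappa=k-t\ge1,\qquad \tau=n-2k+t\ge 1 .$$
(If $\tau\le0$, every family is $t$-intersecting.) For $0\le i\le\kappa$ put
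$$\mathcal F_i=\Big\{A\in\tbinom{[n]}k:\ |A\cap[t+2i]|\ge t+i\Big\}.$$
A *Frankl family* is a copy of some $\mathcal F_i$ under a permutation of $[n]$, and the image of $[t+2i]$ is its *core*. Copies of $\mathcal F_0$ are *stars*.

**Complete Intersection Theorem** (Ahlswede–Khachatrian [2]). *Every $t$-intersecting family has size at most $\max_i|\mathcal F_i|$. The maximum is attained at $i=r$ when*
$$(\kappa+1)\Big(2+\frac{t-1}{r+1}\Big)\le n\le(\kappa+1)\Big(2+\frac{t-1}{r}\Big).$$

For $r=0$ there is no upper bound on $n$; this case is Wilson's theorem [16].

### Previous results

For $t=1$ there are two classical exact stability results. Hilton and Milner [10] found the largest intersecting family contained in no star. Frankl [7] found the largest intersecting families under a bound on the maximum degree. Kupavskii and Zakharov [11] proved both by a common switching method, and strengthened Frankl's theorem in terms of diversity.

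For general $t$, Frankl [6] (for large $n$) and Ahlswede and Khachatrian [1] (for all $n$) found the largest family contained in no star. When $n<(t+1)(\kappa+1)$ the answer is simply the optimal Frankl family, so this gives no stability information there. Finer exact results for large $n$ are due to Cao, Lv and Wang [3] and to Wen and Lv [15].

When $k$ is proportional to $n$, approximate stability was proved by Friedgut [8] and by Ellis, Keller and Lifshitz [4, 5]. The estimates in [4, 5] are sharp up to constant factors, for fixed $t$ and large $n$. To my knowledge, no exact stability theorem covering all the Frankl families was known.

### New results

Let
$$G_i=[t+i-1]\cup[t+2i+1,\,k+i+1].$$
This is the leftmost $k$-set outside $\mathcal F_i$. Let $\mathcal H_i$ consist of $G_i$ and all $A\in\mathcal F_i$ with $|A\cap G_i|\ge t$, with the following additions in the two extreme cases:

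- to $\mathcal H_0$ add all sets $[k+1]\setminus\{j\}$ with $j\le t$;
- to $\mathcal H_\kappa$ add all sets $[k-1]\cup\{j\}$ with $j>2k-t$.

These families are $t$-intersecting, and
$$|\mathcal H_i|=|\mathcal F_i|-L_i+c_i,\qquad L_i=\binom{t+i-1}{i}\binom{n-k-i-1}{\kappa-i},$$
where $c_0=t$, $c_\kappa=\tau$, and $c_i=1$ otherwise.

**Theorem 1 (complete Hilton–Milner theorem).** *Let $t\ge1$, $k\ge t+2$ and $n>2k-t$. The maximum size of a $t$-intersecting family in $\binom{[n]}k$ that is contained in no Frankl family is*
$$\max_{0\le i\le k-t}|\mathcal H_i|.$$

For $k\le t+1$ there is no such family, so the theorem covers all parameters. In particular, it determines the size of the second largest maximal $t$-intersecting family for every $n$.

Next, let $\Delta_t(\mathcal F)$ be the largest number of members of $\mathcal F$ containing a fixed $t$-set. The *$t$-diversity* $\gamma_t(\mathcal F)=|\mathcal F|-\Delta_t(\mathcal F)$ is the number of members outside the nearest star. For $2\le d\le\kappa+1$, let $\mathcal A_d$ consist of the $k$-sets $A$ such that either

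- $[t]\subset A$ and $A\cap[t+1,t+d]\ne\emptyset$, or
- $|A\cap[t]|=t-1$ and $[t+1,t+d]\subset A$.

Thus $\mathcal A_2=\mathcal F_1$ and $\mathcal A_{\kappa+1}=\mathcal H_0$. The set $[t]$ has maximum degree in $\mathcal A_d$, so
$$\Delta_t(\mathcal A_d)=\binom{n-t}{k-t}-\binom{n-t-d}{k-t},\qquad \gamma_t(\mathcal A_d)=t\binom{n-t-d}{k-t-d+1}.$$

**Theorem 2 (diversity theorem).** *Let $k>t\ge2$, $n\ge(t+1)(k-t+1)$ and $2\le d\le k-t+1$. Let $\mathcal F\subset\binom{[n]}k$ be $t$-intersecting. If $\gamma_t(\mathcal F)\ge\gamma_t(\mathcal A_d)$ or $\Delta_t(\mathcal F)\le\Delta_t(\mathcal A_d)$, then*
$$|\mathcal F|\le\max\{|\mathcal A_2|,|\mathcal A_d|\}.$$

Both $\mathcal A_2$ and $\mathcal A_d$ satisfy the hypotheses, so the bound is attained. For $t=1$ and $n>2k$ the statement is the theorem of [7, 11]. The case $d=\kappa+1$ recovers the bound of [1].

Ellis, Keller and Lifshitz [4] proved a version with $2^t-1$ in place of the factor $t$. It applies to families of nearly maximum size, with $t$ fixed, $n$ large, and $k/n$ in a compact subinterval of $(0,\frac1{t+1})$. Theorem 2 gives the sharp factor and the full range that they conjectured.

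We determine extremal sizes and do not classify the equality cases. We also do not address the maximum possible diversity of an intersecting family; see Zhang [17] for the best result on that problem.

### Method

The switching in Section 4 is the generating-set operation of Ahlswede and Khachatrian [2], a relative of the switching in [11]. The key observation is that, for an extremal family, a single switch must land inside a Frankl family. This determines the family almost completely.

For Theorem 2, the main new tool is Lemma 4, a weighted shadow inequality that controls all the layers outside a star at once. We transfer the resulting bound along shifts using a forbidden interval of degrees, as in [7, 11].

## 2. Standard tools

Binomial coefficients with negative lower index are zero. We write $A+x$ and $A-x$ for adding and deleting an element.

**Shifting.** For $x<y$, the shift $S_{xy}$ replaces each $A\in\mathcal F$ with $y\in A$, $x\notin A$ by $A-y+x$, unless that set is already in $\mathcal F$. Shifts preserve size, inclusion between families, and the $t$-intersecting property. Repeated shifting produces a *shifted* family, that is, one fixed by all shifts.

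Shifts take a copy of $\mathcal F_i$ to another copy, and eventually to $\mathcal F_i$ itself. Also, every $k$-set outside $\mathcal F_i$ can be shifted to $G_i$. Hence, for shifted $\mathcal F$,
$$\mathcal F\text{ lies in a copy of }\mathcal F_i\iff\mathcal F\subset\mathcal F_i\iff G_i\notin\mathcal F.\tag{1}$$

**Duality.** Take complements and reverse the order of $[n]$. This turns a $t$-intersecting family $\mathcal F$ of $k$-sets into a $\tau$-intersecting family $\mathcal F^*$ of $(n-k)$-sets. It preserves shiftedness and $\kappa$, and interchanges $t$ and $\tau$. It takes $\mathcal F_i$ and $\mathcal H_i$ to the families $\mathcal F_{\kappa-i}$ and $\mathcal H_{\kappa-i}$ for the dual parameters.

We also use three known facts.

- **Hilton–Milner** [10]. If $m>2j$, an intersecting family in $\binom{[m]}j$ with no common element has size at most $\binom{m-1}{j-1}-\binom{m-j-1}{j-1}+1$.
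- **Connectivity.** The tensor product of two connected non-bipartite graphs is connected [14]. A connected, regular, edge-transitive graph has vertex connectivity equal to its degree [13].
- **The eigenvalue bound** (see [9]) for the bipartite Kneser graph. If $m\ge a+b$ and two cross-intersecting families in $\binom{[m]}a$ and $\binom{[m]}b$ have densities $\alpha$ and $\beta$, then
$$(m-a)(m-b)\,\alpha\beta\le ab\,(1-\alpha)(1-\beta).\tag{2}$$

## 3. Two shadow inequalities

Let $a\ge1$, $b\ge0$ and $N\ge a+b$. Let $\psi=\psi_{N,a,b}$ be the piecewise linear function with nodes
$$\Big(\tbinom{N-d}{a},\ \tbinom{N-d}{b-d}\Big),\qquad d=0,1,\dots,N-a+1.$$
The last node is the origin. The slope between nodes $d+1$ and $d$ is
$$\binom{N-d-1}{b-d}\Big/\binom{N-d-1}{a-1}.\tag{3}$$
Increasing $d$ by one multiplies a nonzero slope by $\frac{b-d}{N-d-a}\le1$. So $\psi$ is convex and nondecreasing, and it is strictly increasing where it is positive. For $b\ge1$, the function $\psi_{N-1,a,b-1}$ is a restriction of $\psi$.

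For $\mathcal A\subset\binom{[N]}a$ put $M=\binom Na-|\mathcal A|$. For $j\ge1$, let $z_j(\mathcal A)$ be the number of $(b+j-1)$-subsets of $[N]$ that meet every member of $\mathcal A$ in at least $j$ elements.

In the inductions below we choose an element $x$ of maximum degree in $\mathcal A$ and set
$$\mathcal A^0=\{A\in\mathcal A:x\notin A\},\qquad \mathcal A^1=\{A-x:x\in A\in\mathcal A\}.$$
These families carry the parameters $(N-1,a,b-1)$ and $(N-1,a-1,b)$, respectively. Their numbers of missing sets, $M^0$ and $M^1$, satisfy
$$M^0+M^1=M,\qquad aM^0\ge(N-a)M^1.\tag{4}$$
Splitting the counted sets according to whether they contain $x$ gives
$$z_j(\mathcal A)\le z_j(\mathcal A^0)+z_j(\mathcal A^1).\tag{5}$$

For $a\ge2$ and $b\ge1$, write $\varphi=\psi_{N-1,a-1,b}$. We claim that
$$\psi(M^0)+\varphi(M^1)\le\psi(M).\tag{6}$$
By Pascal's rule, node $d$ of $\varphi$ is node $d$ of $\psi$ minus node $d+1$ of $\psi$, where nodes past the last are taken to be the origin. Write $M^1$ as a convex combination of the abscissas of nodes $d$ and $d+1$ of $\varphi$. Let $W$ be the same combination for nodes $d+1$ and $d+2$ of $\psi$. Then
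$$\psi(W+M^1)-\psi(W)=\varphi(M^1),\qquad W\le\tfrac{N-a}{a}M^1\le M^0.$$
Convexity of $\psi$ now gives (6).

The first lemma is a familiar weak form of the Kruskal–Katona theorem.

**Lemma 3.** $z_1(\mathcal A)\le\psi(M)$.

*Proof.* This is immediate for $b=0$. For $a=1$ both sides equal $\binom{N-d}{b-d}$, where $d=|\mathcal A|$. Otherwise use induction with (5) and (6). ∎

Now fix $\lambda>0$ and put $Z(\mathcal A)=\sum_{j\ge1}\lambda^{j-1}z_j(\mathcal A)$. Part (ii) of the next lemma says that the terms with $j\ge2$ can be included in Lemma 3 at no cost. The proof of part (i) is in the style of Talagrand's inductions [12].

**Lemma 4.** *Suppose that $g:=N-a-b\ge\max\{1,\lambda\}\cdot\max\{a,b-1\}$.*

*(i) If $\mathcal A$ has density $\mu>0$, then $Z(\mathcal A)\le c\,(1/\mu-1)$, where $c=\frac{a}{N-a}\binom{N-1}{b-1}$.*

*(ii) If $M\le\binom{N-1}a$, then $Z(\mathcal A)\le\psi(M)$.*

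*Proof.* Passing to $\mathcal A^0$ or $\mathcal A^1$ leaves $g$ unchanged, so the hypothesis on $g$ is inherited. We have two recursions:
$$Z(\mathcal A)\le Z(\mathcal A^0)+Z(\mathcal A^1),\tag{7}$$
$$Z(\mathcal A)\le z_1(\mathcal A^0)+(1+\lambda)Z(\mathcal A^1).\tag{8}$$
The first follows from (5). For the second, note that if $j\ge2$ and a set $B\ni x$ is counted by $z_j(\mathcal A)$, then $B-x$ is counted by $z_{j-1}(\mathcal A^1)$.

**(i)** We induct on $a+b$, allowing $a=0$. If $a=0$ or $b=0$, then $Z(\mathcal A)=0$. So let $a,b\ge1$, and put $p=a/N$ and $q=1-p$. The densities $\mu_0\le\mu_1$ of $\mathcal A^0,\mathcal A^1$ satisfy $\mu=q\mu_0+p\mu_1$. The constants in (i) for these two families are $uc$ and $vc$, where
$$u=\frac{b-1}{N-1}\Big(1+\frac1{b-1+g}\Big),\qquad v=\frac{N-b}{N-1}\Big(1-\frac1a\Big).$$
Since $\frac{b-1}{b-1+g}\le\frac12\le\frac{N-b}a$ and $N\ge2b$, we have $u+v\le1$ and $u\le\frac{b-1/2}{N-1}\le\frac bN$.

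Suppose first that $q(1-u)\mu_0>pu\mu_1$. Then
$$\mu\Big(\frac u{\mu_0}+\frac{1-u}{\mu_1}\Big)-1=(\mu_1-\mu_0)\Big(\frac{pu}{\mu_0}-\frac{q(1-u)}{\mu_1}\Big)\le0,$$
and (7) with induction proves the claim.

Otherwise put $\nu=p+q\mu_0$. Then $\nu\le\mu/\mu_1\le p/(1-u)$. Also $(1+\lambda)p\le1-u$, because $(1+\lambda)a+b\le N$. Therefore $(1+\lambda)v\nu\mu/\mu_1\le p$, and by induction
$$(1+\lambda)Z(\mathcal A^1)\le c\,\frac{p(1-\mu_1)}{\mu\nu}=c\Big(\frac1\mu-\frac1\nu\Big).$$
Next, $g(a+g)\ge b(b-1)$ gives $\frac{a(b-1)}{(N-1-a)(N-b)}\le p$. Hence (2) yields
$$z_1(\mathcal A^0)\le\binom{N-1}{b-1}\frac{p(1-\mu_0)}{\nu}=c\Big(\frac1\nu-1\Big).$$
Now (8) proves the claim.

**(ii)** If $a=1$ or $b=0$, then $Z=z_1$ and Lemma 3 applies. Let $a\ge2$ and $b\ge1$. By (4), $M^1\le\binom{N-2}{a-1}$, so $Z(\mathcal A^1)\le\varphi(M^1)$ by induction. If $M^0\le\binom{N-2}a$, then induction, (7) and (6) finish the proof.

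Assume therefore that $\eta:=M^0-\binom{N-2}a>0$. Both $M^0$ and $M$ lie between nodes $2$ and $1$ of $\psi$, where the slope is $\rho=\binom{N-2}{b-1}/\binom{N-2}{a-1}$.

If $M^1\le\binom{N-3}{a-1}$, convexity gives
$$\varphi(M^1)\le M^1\binom{N-3}{b-2}\Big/\binom{N-3}{a-1}=\rho M^1\frac{b-1}{b-1+g}\le\frac{\rho M^1}{1+\lambda}.$$
By (8) and Lemma 3, $Z(\mathcal A)\le\psi(M^0)+\rho M^1=\psi(M)$.

In the remaining case put $\xi=\binom{N-2}{a-1}-M^1$, so that $\eta\le\xi<\binom{N-3}{a-2}$. With $\rho'=\binom{N-3}{b-1}/\binom{N-3}{a-2}\ge\rho$, we have
$$\varphi(M^1)=\binom{N-2}{b-1}-\rho'\xi,\qquad\psi(M)=\binom{N-1}{b-1}-\rho(\xi-\eta).$$
By (7) it is enough to show that $Z(\mathcal A^0)\le\binom{N-2}{b-2}+\rho'\eta$.

Put $\varepsilon=\eta/\binom{N-2}{a-1}$. Then $\varepsilon<\frac{a-1}{N-2}\le\frac12$ and $|\mathcal A^0|=(1-\varepsilon)\binom{N-2}{a-1}$. Part (i) and $a\le N-1-a$ give
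$$Z(\mathcal A^0)\le\binom{N-2}{b-2}\frac{1+\varepsilon}{1-\varepsilon}\le\binom{N-2}{b-2}(1+4\varepsilon).$$
For $b=1$ we are done. For $b\ge2$,
$$\rho'\eta=\varepsilon\binom{N-2}{b-2}\frac{(a+g)(a+g-1)}{(a-1)(b-1)}\ge4\varepsilon\binom{N-2}{b-2},$$
because $(a-1+g)^2\ge4(a-1)g\ge4(a-1)(b-1)$. ∎

## 4. Proof of Theorem 1

Let $\kappa\ge2$ and $h=\max_i|\mathcal H_i|$. Call a $t$-intersecting family *non-Frankl* if it lies in no Frankl family.

### 4.1 The lower bound

A member $A$ of $\mathcal F_i$ has $|A\cap G_i|<t$ exactly when
$$|A\cap[t+i-1]|\le t-1\quad\text{and}\quad|A\cap[k+i+1]|\le t+i.$$
There are $L_i$ such sets. Both conditions persist when elements are moved to the right, and it follows that $\mathcal H_i$ is shifted.

For $j\ne i$ we have $G_j\in\mathcal F_i$, and also $|G_i\cap G_j|\ge t$. Indeed, if $i,j\ge1$, both sets contain $[t]$. For $j\ge1$,
$$|G_0\cap G_j|=t+j-2+\max\{0,\kappa+1-2j\}\ge t.$$
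So $\mathcal H_i$ contains every $G_j$, and it is non-Frankl by (1).

For $t=1$ the upper bound is the Hilton–Milner theorem, and for $\tau=1$ it follows by duality. **From now on in this section, $t,\tau\ge2$.**

### 4.2 A numerical lemma

For a given index $i$ we use the notation
$$m=t+2i,\qquad a=\kappa-i,\qquad N=n-m=\tau+2a,$$
$$x_e=\binom{m-e}{i},\quad y_e=\binom{m-e}{i+1-e},\quad u_d=\binom{N-d}{a},\quad v_d=\binom{N-d}{a+1-d}.$$
For $0\le d\le a+1$ and $0\le e\le i+1$ define
$$\sigma_i(d,e)=|\mathcal F_i|-x_eu_d+y_ev_d.$$
Duality turns $\sigma_i(d,e)$ into $\sigma_{\kappa-i}(e,d)$. We have
$$\sigma_i(a+1,i+1)\le|\mathcal H_i|,\qquad\sigma_0(\kappa+1,0)=|\mathcal H_0|,\qquad\sigma_i(2,0)=|\mathcal F_{i+1}|.$$
The last identity comes from counting $\mathcal F_i\setminus\mathcal F_{i+1}$ and $\mathcal F_{i+1}\setminus\mathcal F_i$.

**Lemma 5.** *If $d+e\ge3$, then $\sigma_i(d,e)\le h$.*

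*Proof.* By Pascal's rule,
$$\sigma_i(d+1,e)-\sigma_i(d,e)=x_e\binom{N-d-1}{a-1}-y_e\binom{N-d-1}{a+1-d}.\tag{9}$$
By the monotonicity of (3), once this difference is nonnegative it stays nonnegative as $d$ grows. It is nonnegative at $d=2$ if $e\ge1$, because then $x_e\ge y_e$. We obtain two facts, together with their duals:

- **(A)** On any interval of values of $d$, the maximum of $\sigma_i(d,e)$ is attained at an endpoint.
- **(B)** If $e\ge1$, then $\sigma_i(d,e)$ is nondecreasing in $d$ for $d\ge2$.

By duality it suffices to treat the following four cases.

*Case 1: $d,e\ge2$.* By (B) and its dual, $\sigma_i(d,e)\le\sigma_i(a+1,i+1)\le h$.

*Case 2: $(d,e)=(a+1,0)$ with $a\ge2$.* We may assume $i\ge1$. Put
$$R=\frac{y_0}{x_0}=\frac{t+i}{i+1},\qquad R'=\frac{u_2}{v_2}=\frac{\tau+a-1}{a},\qquad w=\binom{\tau+a-2}{a-1},\qquad\theta=\frac{x_{i+1}}{x_0}.$$
Then $u_{a+1}=R'w$, $L_i=x_0\theta R'w$ and $L_{i+1}=x_0\theta Rw$. Hence
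$$\frac{|\mathcal H_i|-\sigma_i(a+1,0)}{x_0}\ge(1-\theta)R'w-R,\tag{10}$$
$$\frac{|\mathcal H_{i+1}|-\sigma_i(a+1,0)}{x_0}\ge(R-R')(v_2-w)+R\big((1-\theta)w-1\big).\tag{11}$$
We have
$$\theta=\prod_{j=0}^{i-1}\frac{t+j}{t+i+1+j}\le\frac t{t+i+1},\qquad\text{so}\qquad 1-\theta\ge\frac2{2R+1}.$$
Since $a,\tau\ge2$, we also have $w\ge\tau\ge2R'-1$, $R'w\ge3$ and $v_2-w\ge2$.

If $R\le\max\{R',3/2\}$, then $R'w\ge\max\{3,R'(2R'-1)\}\ge R(R+\frac12)$. So the right side of (10) is nonnegative.

Otherwise the right side of (11) is at least
$$2(R-R')-R+\frac{2R(2R'-1)}{2R+1}=R-1-\frac{2R'-1}{2R+1}\ge\frac{R(2R-3)}{2R+1}\ge0.$$

*Case 3: $e=0$ and $3\le d\le a+1$.* When $i$ is replaced by $i+1$, the pair $(x_2,y_2)$ becomes the present $(y_0,x_0)$. From (9) and $\sigma_i(2,0)=|\mathcal F_{i+1}|$ we therefore get
$$\sigma_i(3,0)=|\mathcal F_{i+1}|+(x_0-y_0)\binom{N-3}{a-1}=\sigma_{i+1}(1,2).\tag{12}$$
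By (A) and Case 2 we may assume $d=3$ and $a\ge3$. By (9) and (12),
$$\sigma_i(4,0)-\sigma_i(3,0)=x_0\binom{N-4}{a-1}-y_0\binom{N-4}{a-2}=\sigma_i(3,0)-\sigma_{i+1}(2,2).$$
If this quantity is nonnegative, then $\sigma_i(3,0)\le\sigma_i(a+1,0)\le h$. If it is negative, then $\sigma_i(3,0)<\sigma_{i+1}(2,2)\le h$.

*Case 4: $e=1$ and $d\ge2$.* By (B) we may assume $d=a+1$. If $a\ge2$, the dual of (A) reduces the claim to $e=0$ and $e=i+1$, which are done. If $a=1$, the dual of (12) gives $\sigma_i(2,1)=\sigma_{i+1}(0,3)$, and the dual of Case 3 applies. ∎

### 4.3 Reduction to shifted families

**Lemma 6.** *If $\mathcal F$ is non-Frankl and $S_{xy}\mathcal F$ lies in a copy of $\mathcal F_i$, then $|\mathcal F|\le|\mathcal F_i|-L_i<h$.*

*Proof.* Let $\mathcal K$ be this copy and $K$ its core. Since $\mathcal F\not\subset\mathcal K$, we have $x\in K$ and $y\notin K$. Let $\mathcal V$ consist of the $(k-1)$-sets that avoid $x$ and $y$ and meet $K-x$ in exactly $t+i-1$ elements. Put
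$$\mathcal X=\{V\in\mathcal V:V+x\in\mathcal F\},\qquad\mathcal Y=\{V\in\mathcal V:V+y\in\mathcal F\}.$$
Because $S_{xy}\mathcal F\subset\mathcal K$, these families are disjoint, and $\mathcal F\setminus\mathcal K=\{V+y:V\in\mathcal Y\}$. In particular $\mathcal Y\ne\emptyset$. Also $\mathcal X\ne\emptyset$, since otherwise $\mathcal F$ lies in the copy with core $K-x+y$. Moreover,
$$|\mathcal F|\le|\mathcal F_i|-|\mathcal V\setminus(\mathcal X\cup\mathcal Y)|.$$

Join two members of $\mathcal V$ if they cover $K-x$ and are disjoint outside $K$. Adjacent sets share exactly $t-1$ elements, so there is no edge between $\mathcal X$ and $\mathcal Y$.

This graph is the tensor product of the Kneser graphs $KG(t+2i-1,i)$ and $KG(\tau+2a-1,a)$, where a factor is omitted if $i=0$ or $a=0$. Since $t,\tau\ge2$, the factors are connected and non-bipartite, and they are arc-transitive. So the graph is connected and edge-transitive, of degree $L_i$. Hence its vertex cut $\mathcal V\setminus(\mathcal X\cup\mathcal Y)$ has at least $L_i$ elements. ∎

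Let $\mathcal F$ be a non-Frankl family of maximum size, and suppose for a contradiction that $|\mathcal F|>h$. By Lemma 6 we may assume that $\mathcal F$ is shifted. The dual family $\mathcal F^*$ has the same properties.

### 4.4 Switching

Let $s\ge1$ be least such that $\mathcal F$ is invariant under all permutations of $[s+1,n]$. The *trace* of a set $A$ is $A\cap[s-1]$. Call $P\subset[s-1]$ *pivotal* if $\mathcal F$ contains some, but not all, of the $k$-sets with trace $P$. Pivotal sets exist by the minimality of $s$.

By symmetry and shiftedness, a $k$-set with pivotal trace belongs to $\mathcal F$ exactly when it contains $s$. Let $\mathcal U_j$ be the family of all $k$-sets whose trace is pivotal and has size $j$. If $\mathcal U_j\neq\emptyset$, the proportion of it that lies in $\mathcal F$ is
$$\alpha_j=\frac{k-j}{n-s+1}\in(0,1).$$

**Lemma 7.** *After replacing $\mathcal F$ by $\mathcal F^*$ if necessary, there is a $j$ such that $\mathcal F\setminus\mathcal U_j$ lies in a $t$-intersecting family larger than $\mathcal F$.*

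*Proof.* We first describe the conflicts created by adding a set with pivotal trace.

*Claim.* Let $A\notin\mathcal F$ have pivotal trace $P$. Let $B\in\mathcal F\cup\bigcup_j\mathcal U_j$ have trace $Q$, and suppose $|A\cap B|<t$. Then $Q$ is pivotal, $P\cup Q=[s-1]$, and $|P|+|Q|=s+t-2$.

If $B\notin\mathcal F$, replace one of its elements larger than $s$ by $s$. This keeps $Q$ and does not increase $|A\cap B|$. So we may assume $B\in\mathcal F$.

The set $A$ has an element $u>s$, and $A-u+s\in\mathcal F$ for every such $u$. Since $A-u+s$ meets $B$ in at least $t$ elements, we get $s\in B$, $u\notin B$, and $|A\cap B|=t-1$. Thus $|P\cap Q|=t-1$. If there were $z\in[s-1]\setminus(P\cup Q)$, then $A-u+z\in\mathcal F$ would meet $B$ in only $t-1$ elements. So $P\cup Q=[s-1]$. Finally, $B-s+u$ meets $A-u+s$ in $t-1$ elements, so it is not in $\mathcal F$. Hence $Q$ is pivotal, and the claim is proved.

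Suppose that $\mathcal U_j\ne\emptyset$ and $j':=s+t-2-j\ne j$. By the claim, both
$$(\mathcal F\setminus\mathcal U_{j'})\cup\mathcal U_j\qquad\text{and}\qquad(\mathcal F\setminus\mathcal U_j)\cup\mathcal U_{j'}$$
are $t$-intersecting. If neither is larger than $\mathcal F$, then
$$(1-\alpha_j)|\mathcal U_j|\le\alpha_{j'}|\mathcal U_{j'}|,\qquad(1-\alpha_{j'})|\mathcal U_{j'}|\le\alpha_j|\mathcal U_j|.$$
Then $\mathcal U_{j'}\neq\emptyset$, and multiplying gives $\alpha_j+\alpha_{j'}\ge1$. This says $\tau\le1$, which is false. So the lemma holds in this case.

We may therefore assume that $s=t+2\ell$ and that all pivotal sets have size $j=t+\ell-1$. Here $0\le\ell\le\kappa$. For $z\in[s-1]$, the claim shows that
$$(\mathcal F\setminus\mathcal U_j)\cup\{A\in\mathcal U_j:z\notin A\}$$
is $t$-intersecting. It is larger than $\mathcal F$ if the proportion $\pi_z$ of pivotal sets avoiding $z$ exceeds $\alpha_j$. The average of $\pi_z$ over $z$ is $\ell/(t+2\ell-1)$. So if no $z$ works, then
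$$\frac{\ell}{t+2\ell-1}\le\frac{\kappa+1-\ell}{\tau-1+2(\kappa+1-\ell)},\qquad\text{that is,}\qquad \ell\le\frac{(\kappa+1)(t-1)}{t+\tau-2}.\tag{13}$$
Equality here forces $\pi_z=\alpha_j$ for every $z$.

Suppose that the lemma fails for $\mathcal F^*$ too, with corresponding numbers $s^*=\tau+2\ell^*$. Adding (13) to its dual gives $\ell+\ell^*\le\kappa+1$. By the definition of $s^*$, the family $\mathcal F$ is invariant under permutations of its first $n-s^*=s+2(\kappa-\ell-\ell^*)$ elements.

If $\ell+\ell^*\le\kappa$, this symmetry shows that all $j$-subsets of $[s-1]$ are pivotal. If $\ell+\ell^*=\kappa+1$, equality holds in (13), so $0<\pi_{s-1}<1$. Symmetry on $[s-2]$ then gives the same conclusion.

In particular $G_\ell$ has pivotal trace. It does not contain $s$, so $G_\ell\notin\mathcal F$. By (1), $\mathcal F\subset\mathcal F_\ell$, a contradiction. ∎

**Lemma 8.** *Each family $\mathcal F\setminus\mathcal U_j$ is shifted.*

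*Proof.* Suppose that $B\in\mathcal F\setminus\mathcal U_j$ and that $B'=B-y+x\in\mathcal U_j$, where $x<y$. Then $B'\in\mathcal F$, so $s\in B'$ and $y\ne s$. The traces of $B$ and $B'$ differ, so $x<s$ and $s\in B$.

If $y>s$, then $B-s+x\in\mathcal F$ has the same trace as $B'$ and misses $s$. This is impossible.

If $y<s$, the trace of $B$ has size $j$ and is therefore not pivotal. Choose $u>s$ outside $B$, which is possible because $\alpha_j<1$. Then $B-s+u\in\mathcal F$, and shifting gives $B'-s+u\in\mathcal F$. This is again impossible. ∎

### 4.5 The structure of the extremal family

Take $j$ from Lemma 7. By the maximality of $|\mathcal F|$, the larger family in that lemma lies in a Frankl family. By Lemma 8 and (1), $\mathcal F\setminus\mathcal U_j\subset\mathcal F_i$ for some $i$. Since $\mathcal F$ is non-Frankl,
$$G_i\in\mathcal F\setminus\mathcal F_i\subset\mathcal U_j.$$
In particular $s\in G_i$. We use the notation of §4.2 for this $i$.

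Suppose that $s\le t+i-1$. Then $[s-1]$ is pivotal, so $[k+1]\setminus\{s\}\notin\mathcal F$. By shiftedness, $\mathcal F$ consists exactly of the $k$-sets containing $[s]$. Two of these share $\max\{s,2k-n\}$ elements, so $s\ge t$. Then $\mathcal F\subset\mathcal F_0$, a contradiction.

Hence $s=m+d$ with $1\le d\le a+1$. Every $A\in\mathcal F\setminus\mathcal F_i$ satisfies
$$|A\cap[s]|=j+1=|G_i\cap[s]|=t+i-1+d.$$
Since $|A\cap[m]|\le t+i-1$, we conclude that
$$|A\cap[m]|=t+i-1\quad\text{and}\quad[m+1,m+d]\subset A\qquad\text{for all }A\in\mathcal F\setminus\mathcal F_i.\tag{14}$$
It remains to deduce that $|\mathcal F|\le h$.

**The case $d=1$.** Every member of $\mathcal F$ meets $[m+1]$ in at least $t+i$ elements. Let
$$\mathcal C=\{[m+1]\setminus A:\ A\in\mathcal F,\ |A\cap[m+1]|=t+i\}.$$
This is a nonempty family of $(i+1)$-sets. It is intersecting, because the parts of two members of $\mathcal F$ outside $[m+1]$ can be chosen disjoint.

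If $\mathcal C$ had a common element $z$, then $\mathcal F$ would lie in the Frankl family with core $[m+1]-z$. So it has none. Thus $i\ge1$, and the Hilton–Milner theorem gives $|\mathcal C|\le x_0-x_{i+1}+1$.

For $\mathcal F_i$ the corresponding family has $x_0$ members, and $\mathcal F_i$ contains all sets meeting $[m+1]$ in more than $t+i$ elements. Since $u_1=v_1$, Lemma 5 gives
$$|\mathcal F|\le|\mathcal F_i|-(x_{i+1}-1)u_1=\sigma_i(1,i+1)\le h.$$

**The case $d\ge2$.** Let
$$\mathcal C=\{[m]\setminus A:A\in\mathcal F\setminus\mathcal F_i\}\subset\tbinom{[m]}{i+1},$$
and let $\mathcal D$ consist of the $i$-subsets of $[m]$ that meet every member of $\mathcal C$.

Let $D\in\binom{[m]}i\setminus\mathcal D$, and choose $C\in\mathcal C$ disjoint from $D$. Consider any $k$-set $B$ with $B\cap[s]=[m]\setminus D$. By (14) and symmetry, $\mathcal F$ contains a set $A$ with $A\cap[s]=[s]\setminus C$ that is disjoint from $B$ outside $[s]$. Then $|A\cap B|=t-1$, so $B\notin\mathcal F$. There are $u_d$ such sets $B$ for each $D$, and therefore
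$$|\mathcal F|\le|\mathcal F_i|-(x_0-|\mathcal D|)u_d+|\mathcal C|v_d.\tag{15}$$

Suppose $\mathcal D=\emptyset$. If $d=2$, the preceding argument and (14) give $\mathcal F\subset\mathcal F_{i+1}$, which is excluded. So $d\ge3$ and $|\mathcal F|\le\sigma_i(d,0)\le h$.

Now let $\mathcal D\ne\emptyset$, so that $i\ge1$. At least one of the following three cases occurs.

1. *$|\mathcal C|\le\binom{m-1}i$ and $|\mathcal D|\le\binom{m-1}{i-1}$.* Then (15) gives $|\mathcal F|\le\sigma_i(d,1)$.

2. *$|\mathcal D|\ge\binom{m-1}{i-1}$.* Put $M=x_0-|\mathcal D|$. As $\mathcal C\ne\emptyset$, we have $x_{i+1}\le M\le x_1$. Lemma 3 gives $|\mathcal C|\le\psi_{m,i,i+1}(M)$. So (15) bounds $|\mathcal F|$ by a convex function of $M$, whose endpoint values are $\sigma_i(d,i+1)$ and $\sigma_i(d,1)$.

3. *$|\mathcal C|\ge\binom{m-1}{i}$.* Put $M=y_0-|\mathcal C|$. As $\mathcal D\ne\emptyset$, we have $\binom{t+i}{i+1}\le M\le\binom{m-1}{i+1}$. Lemma 3 and (15) give
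$$|\mathcal F|\le\sigma_i(d,0)-Mv_d+\psi_{m,i+1,i}(M)\,u_d.$$
The right side is convex in $M$ and equals $\sigma_i(d,1)$ at the upper endpoint. If $d\ge3$, use $M=0$ as the lower endpoint, where the value is $\sigma_i(d,0)$. If $d=2$, use $M=\binom{t+i}{i+1}$, where the value is
$$|\mathcal F_{i+1}|-\binom{t+i}{i+1}v_2+u_2=\sigma_{i+1}(0,i+2).$$

In each case Lemma 5 gives $|\mathcal F|\le h$. This contradiction proves Theorem 1. ∎

## 5. Proof of Theorem 2

In this section put
$$N=n-t\ge(t+1)\kappa+1,\qquad \psi=\psi_{N,\kappa,\kappa+1},\qquad M_d=\binom{N-d}\kappa.$$
The function
$$\Phi(M)=\binom N\kappa-M+t\,\psi(M)$$
is convex, and $\Phi(M_d)=|\mathcal A_d|$ for $2\le d\le\kappa+1$. For a $t$-intersecting family $\mathcal F$ put $M(\mathcal F)=\binom N\kappa-\Delta_t(\mathcal F)$.

**Lemma 9.** *If $M(\mathcal F)\le M_2$, then $\gamma_t(\mathcal F)\le t\,\psi(M(\mathcal F))$, and hence $|\mathcal F|\le\Phi(M(\mathcal F))$. If in addition $|\mathcal F|>|\mathcal A_2|$, then $M(\mathcal F)<M_4$.*

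*Proof.* Let $T$ be a $t$-set of maximum degree, and let $\mathcal A=\{A\setminus T:T\subset A\in\mathcal F\}$. Suppose $B\in\mathcal F$ misses exactly $j\ge1$ elements of $T$. Then $B\setminus T$ is a $(\kappa+j)$-set that meets every member of $\mathcal A$ in at least $j$ elements.

Apply Lemma 4(ii) with $a=\kappa$, $b=\kappa+1$ and $\lambda=(t-1)/2$. Its hypothesis holds because $g\ge(t-1)\kappa$. Since $\binom tj\le t\lambda^{j-1}$, we obtain
$$\gamma_t(\mathcal F)\le\sum_{j\ge1}\binom tjz_j(\mathcal A)\le tZ(\mathcal A)\le t\,\psi(M(\mathcal F)).$$

For the last assertion, Pascal's rule gives
$$\Phi(M_4)-\Phi(M_2)=\binom{N-4}{\kappa-1}-(t-1)\binom{N-3}{\kappa-1}-t\binom{N-4}{\kappa-2}\le0.$$
By convexity, $\Phi\le|\mathcal A_2|$ on $[M_4,M_2]$. ∎

**Lemma 10.** *If $|\mathcal F|>|\mathcal A_2|$, then $M(\mathcal F)\le M_2$.*

*Proof.* **Shifted families.** Suppose first that $\mathcal F$ is shifted. The members not containing $[t]$ are partitioned into the families
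$$\mathcal Q_j=\{A\in\mathcal F:A\cap[j]=[j-1]\},\qquad1\le j\le t.$$
Two members of $\mathcal Q_j$ share at least $t+1$ elements. Otherwise, shifting a common element larger than $j$ to $j$ in one of them would give two members of $\mathcal F$ sharing $t-1$ elements.

After deleting $[j]$, we may thus regard $\mathcal Q_j$ as a $(t-j+2)$-intersecting family of $(k-j+1)$-sets on $n-j$ elements. By Wilson's theorem,
$$|\mathcal Q_j|\le\binom{N-2}{\kappa-1}\tag{16}$$
provided that $n-j\ge(t-j+3)\kappa$. This holds for all $j\ge2$, and it holds for $j=1$ if $n>(t+2)\kappa$.

If $n\le(t+2)\kappa$, add a new element $0$ and consider
$$\mathcal F^+=\{A+0:A\in\mathcal F\}\cup\{A+1:A\in\mathcal Q_1\}.$$
This is a $(t+1)$-intersecting family of $(k+1)$-sets on $n+1$ elements. Since $t\ge2$,
$$(\kappa+1)(2+t/2)\le n+1\le(\kappa+1)(t+2).$$
So the Complete Intersection Theorem applies to $\mathcal F^+$ with $r=1$. It gives
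$$|\mathcal F|+|\mathcal Q_1|\le\binom N\kappa-M_2+(t+1)\binom{N-2}{\kappa-1}=|\mathcal A_2|+\binom{N-2}{\kappa-1}.$$
Thus (16) holds for $j=1$ in this case too.

It follows that $\gamma_t(\mathcal F)\le t\binom{N-2}{\kappa-1}=\gamma_t(\mathcal A_2)$. Since $|\mathcal F|>|\mathcal A_2|$, we get $M(\mathcal F)<M_2$.

**General families.** We argue backwards along a sequence of shifts. It suffices to show that $M(S_{xy}\mathcal F)\le M_2$ implies $M(\mathcal F)\le M_2$. By Lemma 9 we in fact have $M(S_{xy}\mathcal F)<M_4$.

The shift can increase the degree of a $t$-set $T$ only if $x\in T$ and $y\notin T$. In that case put $T'=T-x+y$ and
$$\mathcal X=\{A\setminus T:T\subset A\in\mathcal F,\ y\notin A\},\qquad\mathcal Y=\{A\setminus T':T'\subset A\in\mathcal F,\ x\notin A\}.$$
The new degree of $T$ is at most $\Delta_t(\mathcal F)+\min\{|\mathcal X|,|\mathcal Y|\}$. The families $\mathcal X$ and $\mathcal Y$ are cross-intersecting families of $\kappa$-sets on $N-1$ elements. By Lemma 3 the smaller has at most $\binom{N-2}{\kappa-1}$ members. Hence
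$$M(\mathcal F)<M_4+\binom{N-2}{\kappa-1}\le M_2.$$
The last inequality is equivalent to $\binom{N-3}{\kappa-2}\le\binom{N-4}{\kappa-1}$, that is, to
$$(N-3)(\kappa-1)\le(N-\kappa-1)(N-\kappa-2).$$
This holds because $N-\kappa-1\ge2\kappa$ and $N-\kappa-2\ge(N-3)/2$. ∎

To finish the proof of Theorem 2, suppose $|\mathcal F|>|\mathcal A_2|$. By Lemma 10, $M(\mathcal F)\le M_2$.

Either hypothesis of the theorem implies $M(\mathcal F)\ge M_d$. This is immediate for the degree hypothesis. For the diversity hypothesis, Lemma 9 gives $\psi(M(\mathcal F))\ge\psi(M_d)>0$, and $\psi$ is strictly increasing where it is positive.

By Lemma 9 and the convexity of $\Phi$,
$$|\mathcal F|\le\Phi(M(\mathcal F))\le\max\{\Phi(M_d),\Phi(M_2)\}=\max\{|\mathcal A_d|,|\mathcal A_2|\}.\qquad∎$$

## References

1. R. Ahlswede, L. H. Khachatrian, The complete nontrivial-intersection theorem for systems of finite sets, *J. Combin. Theory Ser. A* 76 (1996).
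2. R. Ahlswede, L. H. Khachatrian, The complete intersection theorem for systems of finite sets, *European J. Combin.* 18 (1997).
3. M. Cao, B. Lv, K. Wang, The structure of large non-trivial $t$-intersecting families of finite sets, *European J. Combin.* 97 (2021).
4. D. Ellis, N. Keller, N. Lifshitz, Stability versions of Erdős–Ko–Rado type theorems via isoperimetry, *J. Eur. Math. Soc.* 21 (2019).
5. D. Ellis, N. Keller, N. Lifshitz, Stability for the complete intersection theorem, and the forbidden intersection problem of Erdős and Sós, *J. Eur. Math. Soc.* 26 (2024).
6. P. Frankl, On intersecting families of finite sets, *J. Combin. Theory Ser. A* 24 (1978).
7. P. Frankl, Erdős–Ko–Rado theorem with conditions on the maximal degree, *J. Combin. Theory Ser. A* 46 (1987).
8. E. Friedgut, On the measure of intersecting families, uniqueness and stability, *Combinatorica* 28 (2008).
9. W. H. Haemers, Interlacing eigenvalues and graphs, *Linear Algebra Appl.* 226–228 (1995).
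10. A. J. W. Hilton, E. C. Milner, Some intersection theorems for systems of finite sets, *Quart. J. Math. Oxford* 18 (1967).
11. A. Kupavskii, D. Zakharov, Regular bipartite graphs and intersecting families, *J. Combin. Theory Ser. A* 155 (2018); arXiv:1611.03129.
12. M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, *Publ. Math. IHÉS* 81 (1995).
13. M. E. Watkins, Connectivity of transitive graphs, *J. Combin. Theory* 8 (1970).
14. P. M. Weichsel, The Kronecker product of graphs, *Proc. Amer. Math. Soc.* 13 (1962).
15. J. Wen, B. Lv, A unified approach to cross-intersection problems with applications to Hilton–Milner type theorems and stability, arXiv:2607.03315; Structure of large $t$-intersecting families I: Stability for the Hilton–Milner–Frankl theorem, arXiv:2608.14197.
16. R. M. Wilson, The exact bound in the Erdős–Ko–Rado theorem, *Combinatorica* 4 (1984).
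17. L. Zhang, Maximum diversity of intersecting families, arXiv:2612.08871.
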